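\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\TD}{TD}
\DeclareMathOperator{\TvD}{TvD}
\DeclareMathOperator{\CD}{CD}

\title{A Cascade Theorem for Tverberg Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $t$-th Tverberg $r$-core of a set of $n$ points in $\R^d$ consists of the points that lie in the convex hulls of $r$ disjoint subsets, no matter which $t$ data points are deleted.
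We prove the analogue of Kalai's cascade conjecture for cores: for every $r$ and $d$, their dimensions satisfy the sharp inequality $\sum_{t\geq0}(\dim C_r^t+1)\geq n-(r-1)(d+1)$.
This contains Tverberg's theorem and Schnider's cascade theorem for Tukey depth, and it removes the prime power assumption from the affine case of Sober\'on's core theorem.
For prime powers $r$ it also holds for continuous maps.
We further prove new cases of Kalai's conjecture for Tverberg depth itself.
In particular, its weak form holds in every dimension for all sets with finitely many points of Tverberg depth at least three.
\end{abstract}

\section{Introduction}

A depth measure ranks the points of $\R^d$ by how central they are in a data set.
The classical theorems of the subject say that some point is deep.
On the line more is true: the fewer levels of depth there are that fill an interval, the deeper the median has to be.
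This paper is about the form that this trade-off takes in higher dimensions.

Throughout, $S=\{p_1,\ldots,p_n\}$ is a set of labelled points in $\R^d$.
We make no general position assumption, and points may coincide.
We write $\dim$ for the covering dimension, which is the usual dimension for a finite union of polytopes, and we put $\dim\emptyset=-1$.

\begin{definition}
The \emph{Tukey depth} $\TD(S,q)$ of a point $q$ is the least number of points whose deletion from $S$ leaves $q$ outside the convex hull.
The \emph{Tverberg depth} $\TvD(S,q)$ is the largest number of pairwise disjoint subsets of $S$ that all have $q$ in their convex hulls.
We write $T_r(S):=\{q\mid \TvD(S,q)\geq r\}$.
\end{definition}

Tverberg's theorem \cite{tverberg} says that $T_r(S)\neq\emptyset$ whenever $n>(r-1)(d+1)$.
Kalai proposed the following strengthening, see \cite{Kalai,BaranyKalai}.

\begin{conjecture}[Cascade conjecture]
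\label{conj:cascade}
Every set $S$ of $n$ points satisfies
\[\sum_{r\geq1}\bigl(\dim T_r(S)+1\bigr)\geq n.\]
\end{conjecture}

Equivalently, $\sum_{r=1}^n\dim T_r(S)\geq0$.
In the \emph{weak} cascade conjecture, each $T_r(S)$ is replaced by its convex hull.
Conjecture~\ref{conj:cascade} has been verified in sufficiently general position \cite{Reay}, for $d\leq2$ in a thesis of Kadari (see \cite{Schnider,Soberon}), and for sets with $\dim T_2(S)\leq0$ \cite{Soberon}.
Schnider \cite{Schnider} established the corresponding inequality for Tukey depth, as part of a study of depth measures with convex regions.
Convexity is essential to his argument, whereas the sets $T_r(S)$ need not even be connected.

Sober\'on \cite{Soberon} recently approached the conjecture through the following sets.

\begin{definition}
For $r\geq1$ and $t\geq0$, the \emph{$t$-th Tverberg $r$-core} of $S$ is
\[C_r^t(S):=\bigcap_{R\subseteq S,\ |R|\leq t}T_r(S\setminus R).\]
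\end{definition}

We have $C_r^0(S)=T_r(S)$ and $T_{r+t}(S)\subseteq C_r^t(S)$.
The core $C_1^t(S)$ is the set of points of Tukey depth at least $t+1$.
The definitions extend to a continuous map $f$ from a simplex with $n$ vertices to $\R^d$.
Here $T_r(f)$ is the set of points lying in the images of $r$ pairwise disjoint faces, and deleting vertices means restricting $f$ to a face.
Point sets correspond to affine maps.

Sober\'on proved that if $r$ is a prime power, $\dim T_r(f)\leq m$ and $n>(r-1)(d+1)+t(m+1)$, then $C_r^t(f)\neq\emptyset$.
The case $r=1$ is due to Karasev \cite{Karasev}.
Our main result is the full cascade inequality for cores, with no condition on $r$ in the affine case.

\begin{theorem}[Cascade theorem for cores]
\label{thm:main}
For every $r\geq1$ and every set $S$ of $n$ points in $\R^d$,
\[\sum_{t\geq0}\bigl(\dim C_r^t(S)+1\bigr)\geq n-(r-1)(d+1).\]
If $r$ is $1$ or a prime power, the same holds for the cores of every continuous map from a simplex with $n$ vertices to $\R^d$.
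\end{theorem}

For $r=1$ this is the cascade inequality for Tukey depth, now also for continuous maps.
For $n=(r-1)(d+1)+1$ it is Tverberg's theorem, respectively its topological version.
The assumption on $r$ in the continuous case therefore cannot be dropped \cite{Frick}.

Bounding each dimension by that of $T_r$ gives the theorems of Karasev and Sober\'on, and shows that the latter holds for point sets for all $r$.
The sum carries more information than this bound.
For example, put $k=n-(r-1)(d+1)$, and suppose that $T_r(S)$ is $d$-dimensional while $C_r^1(S)$ is a single point.
Then this point lies in $C_r^t(S)$ for all $t\leq k-d-1$, whereas the dimension of $T_r(S)$ alone only gives this for $t\leq (k-1)/(d+1)$.

Replacing $C_r^t$ by $T_{r+t}$ in Theorem~\ref{thm:main} would give Conjecture~\ref{conj:cascade}.
We do not settle that conjecture, nor its weak form, but we prove some new cases which hold in every dimension.
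The first concerns a consequence singled out in \cite[Conjecture 2]{Soberon}: if $\dim T_r(S)\leq m$ and $n\geq(r-1)(d+1)+m+2$, then $T_{r+1}(S)\neq\emptyset$.
We prove this for $m=0$ and, in the weak form, for $m=1$.

\begin{theorem}
\label{thm:next}
Let $r\geq2$, and let $S$ be a set of $n$ points in $\R^d$.
\begin{enumerate}
\item[(a)] If $n\geq(r-1)(d+1)+2$, then every isolated point of $T_r(S)$ lies in $T_{r+1}(S)$.
\item[(b)] If $n\geq(r-1)(d+1)+3$ and $T_r(S)$ lies on a line, then $T_{r+1}(S)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:weak}
If $T_3(S)$ is finite, possibly empty, then the weak cascade conjecture holds for $S$.
More precisely,
\[\bigl(\dim T_1(S)+1\bigr)+\bigl(\dim\conv T_2(S)+1\bigr)+\sum_{r\geq3}\bigl(\dim T_r(S)+1\bigr)\geq n.\]
\end{theorem}

Let us say where the ideas come from.
The proof of Theorem~\ref{thm:main} has two parts.
One is a covering argument in the style of Lusternik and Schnirelmann.
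It refines those of Karasev and Sober\'on by adapting the cover to all cores at once.
The other is the high connectivity of the space of Tverberg partitions, which takes over the role of characteristic classes when $r$ is not a prime power.
A homological version of this connectivity is due to Wdowinski \cite{Wdowinski}, and Avvakumov and Karasev \cite{AvvakumovKarasev} use related topological arguments for all $r$.
We give a direct proof of the homotopical version, based on B\'ar\'any's closest point argument \cite{Barany} and Sarkaria's tensor construction \cite{Sarkaria}.
Theorems~\ref{thm:next} and~\ref{thm:weak} rest on averaging over the ways in which unused points can enter a Tverberg partition.
This is close in spirit to Tverberg's original proof and to the balancing condition of tropical geometry.

\subsection*{Structure of the paper}
Section~\ref{sec:depth} interprets cores as the regions of a sequence of depth measures running from Tukey depth to Tverberg depth.
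Section~\ref{sec:space} treats the space of Tverberg partitions, and Section~\ref{sec:cascade} contains the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:next} is proved in Section~\ref{sec:next} and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}.

\section{Between Tukey depth and Tverberg depth}
\label{sec:depth}

Following \cite{Schnider}, a depth measure is \emph{super-additive} if it has the following four properties.
Adding a data point changes it by at most $1$.
It vanishes outside the convex hull of the data.
It is at least $1$ inside the convex hull.
Finally, the depth in a set is at least the sum of the depths in any two disjoint subsets.
Tukey depth is the largest such measure and Tverberg depth is the smallest.

\begin{definition}
For $r\geq1$, the \emph{$r$-core depth} of $q$ is
\[\CD_r(S,q):=\min\bigl\{|R|+\TvD(S\setminus R,q)\ \big|\ R\subseteq S,\ \TvD(S\setminus R,q)<r\bigr\}.\]
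\end{definition}

\begin{observation}
Each $\CD_r$ is super-additive, and $\TD=\CD_1\geq\CD_2\geq\cdots\geq\TvD$, with $\CD_r=\TvD$ for $r>n$.
The set of points with $\CD_r(S,q)\geq j$ is $T_j(S)$ for $1\leq j\leq r$, and it is $C_r^{j-r}(S)$ for $j\geq r$.
\end{observation}

\begin{proof}
Deleting a point lowers the Tverberg depth by at most $1$.
Hence $\CD_r\geq\TvD$, with equality wherever $\TvD<r$.
Elsewhere the minimum is attained at a smallest admissible set $R$ and equals $|R|+r-1$.
This identifies the regions.
The measures decrease with $r$ because more sets $R$ become admissible.

If $R$ is admissible for $S$, then $R\cup\{p\}$ is admissible for $S\cup\{p\}$, so adding a point raises $\CD_r$ by at most $1$.
If $S_1,S_2\subseteq S$ are disjoint, then
\[\TvD(S\setminus R,q)\geq\TvD(S_1\setminus R,q)+\TvD(S_2\setminus R,q).\]
Thus $R\cap S_i$ is admissible for $S_i$, and $\CD_r(S,q)\geq\CD_r(S_1,q)+\CD_r(S_2,q)$.
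In particular, adding a point never lowers $\CD_r$.
The other two properties are inherited from $\TvD$.
\end{proof}

In this language, Theorem~\ref{thm:main} gives cascade inequalities for depth measures whose regions need not be convex.

\begin{corollary}
\label{cor:depth}
Let $D_j$ be the set of points with $\CD_r(S,q)\geq j$.
\begin{enumerate}
\item[(a)] If $r\leq2$, or if $\dim T_{r-1}(S)=d$, then $\sum_{j\geq1}(\dim D_j+1)\geq n$.
\item[(b)] If $r=3$, the same holds for every $S$ once $D_2$ is replaced by its convex hull.
\end{enumerate}
\end{corollary}

For (a), we may work in the affine hull of $S$.
Each of the first $r-1$ regions then contributes $d+1$, and Theorem~\ref{thm:main} accounts for the others.
Part (b) is proved in Section~\ref{sec:weak}.

Theorem~\ref{thm:main} is sharp.
Place $m_i\geq r-1$ points at the $i$-th vertex of a $d$-simplex.
Then $C_r^t(S)$ is the face spanned by the vertices with $m_i\geq r+t$, so the sum equals $\sum_i(m_i-r+1)=n-(r-1)(d+1)$.
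Every non-increasing sequence of dimensions at most $d$ that eventually equals $-1$ arises in this way.

\section{The space of Tverberg partitions}
\label{sec:space}

Recall that $(-1)$-connected means non-empty, and that a join of at least $k$ non-empty finite sets is $(k-2)$-connected.
We identify a poset with its order complex.
If $\phi$ is an order-preserving self-map of a finite poset with $\phi(\sigma)\leq\sigma$ for all $\sigma$, then the poset is homotopy equivalent to the image of $\phi$, see \cite{Bjorner}.

\begin{lemma}
\label{lem:connected}
Let $J$ be the join of finite sets $\Omega_1,\ldots,\Omega_n$.
Let $\Phi:J\to\R^c$ be affine on each face, with $0\in\conv\Phi(\Omega_i)$ for every $i$.
If $k:=n-c\geq1$, then $Z:=\Phi^{-1}(0)$ is $(k-2)$-connected.
\end{lemma}

\begin{proof}
Let $P$ be the poset of all faces of $J$, including the empty one, and let $P_0$ consist of the faces that meet $Z$.
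The sets $Z\cap\sigma$ form a polytopal complex.
Sending $\sigma\in P_0$ to the smallest face containing $Z\cap\sigma$ maps $P_0$ onto a copy of the face poset of this complex, so $P_0\simeq Z$.
The poset $P$ is contractible.
We will pass from $P$ to $P_0$ in steps that preserve $(k-2)$-connectedness.

Choose $\eta>0$ such that the image of every non-empty face outside $P_0$ has distance more than $2\eta$ from the origin.
Move the images of the vertices by at most $\eta$ so that any $c+1$ of them are affinely independent, and call the resulting map $\Phi'$.
For a non-empty face $\sigma$, let $z(\sigma)$ be the point of $\Phi'(\sigma)$ closest to the origin.
Then $|z(\sigma)|>\eta$ if and only if $\sigma\notin P_0$.

For a non-empty $\sigma\notin P_0$, all vertices $\omega$ of $\sigma$ satisfy $\langle\Phi'(\omega),z(\sigma)\rangle\geq|z(\sigma)|^2$.
Let $\mu(\sigma)$ be the set of those for which equality holds.
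Their images lie in a hyperplane, so $|\mu(\sigma)|\leq c$.
Also $z(\mu(\sigma))=z(\sigma)$.
Group the faces outside $P_0$ into classes according to $\mu(\sigma)$.
The class of $\mu$ consists of the faces obtained from $\mu$ by adding vertices $\omega$ with $\langle\Phi'(\omega),z(\mu)\rangle>|z(\mu)|^2$.
The empty face forms a class of its own, with $\mu=\emptyset$.

Order the classes as follows: first the empty face, then by decreasing $|z(\mu)|$, and for equal values by increasing $|\mu|$.
If $\emptyset\neq\sigma\subseteq\tau\notin P_0$, then $|z(\tau)|\leq|z(\sigma)|$.
In case of equality we have $z(\tau)=z(\sigma)$ and hence $\mu(\sigma)\subseteq\mu(\tau)$.
So the class of $\sigma$ never comes after that of $\tau$.
We remove the classes in this order, and every intermediate poset is upward closed.

Consider the step from $U$ to $U'$ in which the class of $\mu$ is removed.
A chain of $U$ that meets this class has its least element in the class, so it lies in $P_{\geq\mu}\subseteq U$.
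Thus $U$ arises from $U'$ by gluing the contractible complex $P_{\geq\mu}$ along $L:=P_{\geq\mu}\cap U'$.
Write $z=z(\mu)$.
For each $i$ with $\Omega_i\cap\mu=\emptyset$, let
\[\Omega_i':=\{\omega\in\Omega_i\mid\langle\Phi'(\omega),z\rangle\leq|z|^2\},\]
and let $\Omega'_i:=\Omega_i$ if $\mu=\emptyset$.
This set is non-empty: some $\omega\in\Omega_i$ has $\langle\Phi(\omega),z\rangle\leq0$, and then $\langle\Phi'(\omega),z\rangle\leq\eta|z|<|z|^2$.

The poset $L$ consists of the faces $\tau\supseteq\mu$ that have a vertex in some $\Omega'_i$.
The map $\tau\mapsto\mu\cup(\tau\cap\bigcup_i\Omega_i')$ shows that $L$ is homotopy equivalent to the join of the $\Omega_i'$.
This join has $n-|\mu|\geq k$ factors, so $L$ is $(k-2)$-connected.
The pair $(P_{\geq\mu},L)$ is therefore $(k-1)$-connected, and so is $(U,U')$.
Hence $U'$ is $(k-2)$-connected if $U$ is.
\end{proof}

We now describe the space to which the lemma will be applied.
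Let $G$ be a group of order $r\geq2$, whose elements label the parts of a partition.
Let $CG$ be the cone over $G$, that is, $r$ rays with a common origin $0$, and let $|\cdot|$ denote the distance from the origin.
The $n$-fold join of $G$ is
\[G^{*n}=\Bigl\{x\in(CG)^n\ \Big|\ \sum_i|x_i|=1\Bigr\}.\]
It is a simplicial complex of dimension $n-1$ on which $G$ acts freely.
For $R\subseteq\{1,\ldots,n\}$ and $Z\subseteq G^{*n}$, let $Z_R$ be the set of all $x\in Z$ with $x_i=0$ for every $i\in R$.

Let $u_g$, $g\in G$, be the images of the standard basis vectors in the $(r-1)$-dimensional representation $W:=\R^G/\R(1,\ldots,1)$.
For vectors $y_g\in\R^{d+1}$, we have $\sum_gy_g\otimes u_g=0$ if and only if all $y_g$ are equal.

Let $f$ be a continuous map from the standard simplex in $\R^n$ to $\R^d$.
For $x\in G^{*n}$, let $x^g\in\R^n$ record the lengths of those $x_i$ that lie on the ray $g$, with zeros elsewhere, and let $m_g$ be the sum of its entries.
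Put $y_g:=m_g\cdot(f(x^g/m_g),1)$, or $y_g:=0$ if $m_g=0$.
Define
\[\Phi(x):=\sum_{g\in G}y_g\otimes u_g\in\R^{d+1}\otimes W,\qquad Z:=\Phi^{-1}(0).\]
The map $\Phi$ is continuous and equivariant, and its target has dimension $c:=(r-1)(d+1)$.
For $x\in Z$, all $m_g$ equal $1/r$, and all $f(x^g/m_g)$ equal one point $\pi(x)$.
The map $\pi:Z\to\R^d$ is continuous and $G$-invariant, and
\begin{equation}
\label{eq:cores}
C_r^t(f)=\bigcap_{|R|\leq t}\pi(Z_R).
\end{equation}

For a point set $S$, write $v_i:=(p_i,1)$.
Then $\Phi$ and $\pi$ are affine on faces, and $\Phi$ sends the vertex $(i,g)$ to $v_i\otimes u_g$.
These vectors sum to zero over $g$, so Lemma~\ref{lem:connected} gives the following.

\begin{corollary}
\label{cor:connected}
For a set of $n=(r-1)(d+1)+k$ points with $k\geq1$, the space $Z$ is $(k-2)$-connected.
\end{corollary}

\section{The cascade theorem}
\label{sec:cascade}

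We first show that cores of small dimension allow us to compress $Z$ into a join with few factors.
We use two standard facts about separable metric spaces \cite[Section 1.5]{Engelking}.
A space of dimension at most $m$ is a union of $m+1$ subspaces of dimension at most $0$.
A space that is a countable union of $F_\sigma$-subsets of dimension at most $0$ has dimension at most $0$.

\begin{lemma}
\label{lem:compress}
Let $G$ be a finite group, let $Z\subseteq G^{*n}$ be closed and $G$-invariant, and let $\pi:Z\to\R^d$ be continuous and $G$-invariant.
Put $C^t:=\bigcap_{|R|\leq t}\pi(Z_R)$ and $N:=\sum_{t\geq0}(\dim C^t+1)$.
Then there is an equivariant map $Z\to G^{*N}$.
\end{lemma}

\begin{proof}
The sets $C^0\supseteq C^1\supseteq\cdots\supseteq C^n=\emptyset$ are compact.
For $0\leq j\leq d$, let $\lambda_j$ be the number of indices $t$ with $\dim C^t\geq j$.
These indices are $0,\ldots,\lambda_j-1$, and counting the pairs $(t,j)$ in two ways gives $N=\sum_j\lambda_j$.

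Write $C^t\setminus C^{t+1}$ as a union of sets $X_{t,j}$ of dimension at most $0$, where $0\leq j\leq\dim C^t$.
Let $X_j:=\bigcup_{t<\lambda_j}X_{t,j}$.
The set $X_{t,j}=X_j\cap(C^t\setminus C^{t+1})$ is an $F_\sigma$-subset of $X_j$, so $\dim X_j\leq0$.
The sets $X_j$ cover $C^0$, and $X_j$ is disjoint from $C^{\lambda_j}$.

The last property says that the open sets $\R^d\setminus\pi(Z_R)$ with $|R|\leq\lambda_j$ cover $X_j$.
As $\dim X_j\leq0$, we can partition $X_j$ into relatively open and closed sets $A_{j,R}$, possibly empty, with $A_{j,R}\cap\pi(Z_R)=\emptyset$.
Let $U_{j,R}$ be the set of points outside $\pi(Z_R)$ that are strictly closer to $A_{j,R}$ than to $X_j\setminus A_{j,R}$.
For fixed $j$, these sets are open and pairwise disjoint, and they cover $X_j$.
Choose a partition of unity $(\beta_{j,R})$ on $C^0$ with the support of $\beta_{j,R}$ contained in $U_{j,R}$.

Define $h_j:Z\to(CG)^{\lambda_j}$ as follows.
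If $\pi(x)\in U_{j,R}$, put
\[h_j(x):=\beta_{j,R}(\pi(x))\cdot(x_i)_{i\in R},\]
padded with zeros.
There is at most one such $R$, and if there is none we put $h_j(x):=0$.
The map $h_j$ is continuous and equivariant.
For each $x\in Z$, some $\beta_{j,R}(\pi(x))$ is positive.
Then $\pi(x)\notin\pi(Z_R)$, so $x_i\neq0$ for some $i\in R$, and $h_j(x)\neq0$.
Thus $(h_0,\ldots,h_d):Z\to(CG)^N$ has no zero, and normalizing it gives the desired map.
\end{proof}

The matching lower bound on $N$ comes from Dold's theorem \cite{Dold}, see also \cite{Matousek}.
It states that for a non-trivial finite group $G$, there is no equivariant map from an $m$-connected $G$-space to a finite free $G$-complex of dimension at most $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the sum in the theorem, let $c=(r-1)(d+1)$, and assume that $k=n-c\geq1$.

\emph{Point sets, $r\geq2$.}
Take $G=\Z_r$.
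By \eqref{eq:cores} and Lemma~\ref{lem:compress}, there is an equivariant map from $Z$ to the free complex $G^{*N}$, which has dimension $N-1$.
By Corollary~\ref{cor:connected}, $Z$ is $(k-2)$-connected.
Dold's theorem gives $N\geq k$.

\emph{Continuous maps, $r=1$.}
Take $G=\Z_2$, $Z=G^{*n}$ and $\pi(x)=f(|x_1|,\ldots,|x_n|)$.
Then \eqref{eq:cores} holds again, and $Z$ is an $(n-1)$-sphere.
The same argument gives $N\geq n$.

\emph{Continuous maps, $r=p^m$.}
Take $G=(\Z_p)^m$ and cohomology with coefficients in $\mathbb F_p$.
We use the standard facts behind the topological Tverberg theorem \cite{Volovikov}, in the same way as \cite{Soberon}.
The group $H^i(BG)$ is non-zero for every $i\geq0$.
The Euler class $e\in H^c(BG)$ of $\R^{d+1}\otimes W$ is a product of non-zero linear forms in the polynomial generators of $H^*(BG)$, and so it is not a zero divisor.
Since $G^{*n}$ is free and $(n-2)$-connected, $H^i(BG)\to H^i(G^{*n}/G)$ is injective for $i\leq n-1$.

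The map from Lemma~\ref{lem:compress} extends to an invariant open neighbourhood $O$ of $Z$, because its target is a finite $G$-complex.
As $G^{*N}/G$ has dimension $N-1$, any non-zero $\alpha\in H^N(BG)$ pulls back to zero on $O/G$.
The class $e$ pulls back to zero on $(G^{*n}\setminus Z)/G$, where $\Phi$ is a nowhere zero section.
These two open sets cover $G^{*n}/G$, so the non-zero class $\alpha e$ pulls back to zero on $G^{*n}/G$.
Its degree $N+c$ is therefore at least $n$.
\end{proof}

\section{From $r$ parts to $r+1$ parts}
\label{sec:next}

To produce an additional part, we need the unused points of a Tverberg partition to have a prescribed point in their convex hull.
We obtain this from a statement about colorful linear systems.

Let $r\geq2$.
For each $a$ in a finite set $F$, let $q_{a1},\ldots,q_{ar}$ be vectors with sum zero in a finite-dimensional real vector space $Q$.
A choice of these vectors is \emph{rainbow} if it has at most one vector for each $a$.

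\begin{lemma}
\label{lem:cover}
If $Q$ has a rainbow basis, then every vector of $Q$ is a non-negative rainbow combination.
\end{lemma}

\begin{proof}
Let $X$ be the union of the cones spanned by rainbow bases.
It is closed and has non-empty interior.
If $X\neq Q$, take a generic segment from the interior of $X$ to the complement.
Its last point in $X$ lies in the relative interior of a facet of one of these cones.
Let $q_{aj}$ be the basis vector opposite to this facet.
As $q_{a1},\ldots,q_{ar}$ sum to zero, one of them lies strictly on the other side of the facet.
Exchanging the two gives a rainbow basis whose cone covers that side as well, a contradiction.
\end{proof}

For $E\subseteq F$, let $Q_E$ be the span of the $q_{aj}$ with $a\in E$, and call $e(E):=|E|-\dim Q_E$ the \emph{excess} of $E$.
Let
\[\Lambda_E:=\Bigl\{\xi\in\R^{E\times\{1,\ldots,r\}}\ \Big|\ \sum_{a,j}\xi_{aj}q_{aj}=0\Bigr\}.\]
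This space contains the subspace $K_E$ of \emph{constant} vectors, those for which $\xi_{aj}$ does not depend on $j$.
A \emph{solution} is a non-negative $\xi\in\Lambda_E$ with at most one non-zero entry for each $a$.

\begin{lemma}
\label{lem:balance}
Suppose that $e(E)\geq1$ and that $e(E')<e(E)$ for all $E'\subsetneq E$.
Then every element of $\Lambda_E$ is a sum of solutions and a constant vector.
Moreover, some sum of solutions is a constant vector with all entries positive.
\end{lemma}

\begin{proof}
The sums of solutions form a polyhedral cone.
For the first claim it therefore suffices to consider a linear functional $\ell$ that vanishes on $K_E$ but not on $\Lambda_E$, and to find a solution on which $\ell$ is negative.
Write $\ell(\xi)=\sum_{a,j}\ell_{aj}\xi_{aj}$.
The vectors $(q_{aj},\ell_{aj})$ span $Q_E\oplus\R$, and they sum to zero for each $a$.

By Rado's theorem \cite{Rado}, the largest size of an independent rainbow set among them is the minimum over $E'\subseteq E$ of $|E\setminus E'|$ plus the rank of the vectors belonging to $E'$.
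For $E'=E$ this quantity is $\dim Q_E+1$.
For $E'\neq E$ it is at least $|E|-e(E')\geq\dim Q_E+1$.
So there is a rainbow basis.
By Lemma~\ref{lem:cover}, the vector $(0,-1)$ is a non-negative rainbow combination, and its coefficients form the required solution.

For the second claim, let $a\in E$.
From $e(E\setminus\{a\})<e(E)$ we get $Q_{E\setminus\{a\}}=Q_E$.
Hence some element of $\Lambda_E$ has entries $(1,0,\ldots,0)$ at $a$, and by the first claim some solution has a positive entry at $a$.
Let $\xi$ be a sum of such solutions, one for each $a$.
Applying the first claim to $-\xi$, we find a sum of solutions $\xi'$ for which $\xi+\xi'$ is constant.
All its entries are positive.
\end{proof}

We return to the complex $Z$ of a point set $S$, and number the parts $1,\ldots,r$.
Let $k=n-(r-1)(d+1)$.
For $x\in Z$, let $F(x)$ be the set of points $p_i$ with $x_i=0$.
For $y\in T_r(S)$, let $N_y$ be the convex cone generated by the vectors $z$ for which $y+\varepsilon z\in T_r(S)$ for all sufficiently small $\varepsilon>0$.

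\begin{lemma}
\label{lem:free}
Let $x$ lie in a cell of $Z$ of dimension at most $k-2$, and let $y=\pi(x)$.
Then $\conv F(x)$ meets $y+N_y$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the smallest face of $G^{*n}$ containing $x$, and let $B_1,\ldots,B_r$ be the parts it describes.
Put $U_j:=\lin\{v_i\mid i\in B_j\}$ and $M:=\sum_jU_j\otimes u_j$, the span of $\Phi(\sigma)$.
The smallest cell containing $x$ is $Z\cap\sigma$, and its dimension is $|\sigma|-\dim M-1$, where $|\sigma|$ is the number of vertices.

Let $F$ be the set of indices of the points in $F(x)$.
For $a\in F$, let $q_{aj}$ be the image of $v_a\otimes u_j$ in $Q:=(\R^{d+1}\otimes W)/M$.
Then
\[e(F)\geq(n-|\sigma|)-\bigl((r-1)(d+1)-\dim M\bigr)=k-1-\dim(Z\cap\sigma)\geq1.\]
Choose an inclusion-minimal $E\subseteq F$ with $e(E)\geq1$.

Call $z\in\R^{d+1}$ \emph{feasible} if, for all small $\varepsilon>0$, the vector $(y,1)+\varepsilon z$ is a positive multiple of $(y',1)$ for some $y'\in T_r(S)$.
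Since $(y,1)$ is a strictly positive combination of the $v_i$ with $i\in B_j$, for each $j$, all vectors in $\bigcap_jU_j$ are feasible.

Let $\xi$ be a solution, and put $z_j:=\sum_a\xi_{aj}v_a$.
Then $\sum_jz_j\otimes u_j\in M$, so there is a vector $z$ with $z-z_j\in U_j$ for all $j$.
For small $\varepsilon$, the vector $(y,1)+\varepsilon z$ is a non-negative combination of the $v_i$ with $i\in B_j$ and the $v_a$ with $\xi_{aj}>0$.
These $r$ sets of indices are disjoint, so $z$ is feasible.

By Lemma~\ref{lem:balance}, some solutions add up to a constant vector with entries $w_a>0$.
Let $w:=\sum_{a\in E}w_av_a$, and let $\bar z$ be the sum of the corresponding feasible vectors.
Then $w-\bar z\in U_j$ for every $j$, so $w$ is a sum of feasible vectors.
The linear map $(z',h)\mapsto z'-hy$ sends feasible vectors into $N_y$.
Hence $\sum_aw_a(p_a-y)\in N_y$, and we divide by $\sum_aw_a$.
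\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:next}]
(a) Let $y$ be isolated in $T_r(S)$, so that $N_y=\{0\}$.
A cell of $Z$ that meets $\pi^{-1}(y)$ has connected image, so all of it maps to $y$.
Let $x$ be a vertex of such a cell.
As $k\geq2$, Lemma~\ref{lem:free} gives $y\in\conv F(x)$, and $F(x)$ is the additional part.

(b) Let $T_r(S)$ lie on an oriented line $\ell$, and suppose that $T_{r+1}(S)=\emptyset$.
As $k\geq3$, Lemma~\ref{lem:free} applies to every point $x$ of the $1$-skeleton of $Z$.
So $I(x):=\ell\cap\conv F(x)$ is a non-empty interval.
It does not contain $\pi(x)$, and hence lies to the left or to the right of it.

If $x$ is interior to an edge, then $I(x)\subseteq I(x')$ for all $x'$ on the closed edge.
Thus $\pi(x')$ never enters $I(x)$, and the side is the same along the whole closed edge.
By Corollary~\ref{cor:connected} the $1$-skeleton is connected, so the side is the same everywhere.
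However, the leftmost point of $T_r(S)$ is the image of a vertex, and there Lemma~\ref{lem:free} puts the interval on the right.
At the rightmost point it puts the interval on the left, a contradiction.
\end{proof}

\section{The weak cascade conjecture}
\label{sec:weak}

Theorem~\ref{thm:weak} needs two ingredients.
The first is a stronger form of Theorem~\ref{thm:next}(a) for $r=3$.

\begin{lemma}
\label{lem:three}
Every isolated point of $T_3(S)$ has Tverberg depth at least $n-2d$.
\end{lemma}

\begin{proof}
Let the point be the origin, and regard the points of $S$ as vectors in $\R^d$.
A \emph{circuit} is an inclusion-minimal subset $C$ with $0\in\conv C$.
It satisfies $\cone C=\lin C$ and $\dim\lin C=|C|-1$.
We have to find $n-2d$ disjoint circuits.

Let $B_1,B_2,B_3$ be disjoint non-empty unions of circuits, and put $U_j:=\lin B_j=\cone B_j$.
For any disjoint, possibly empty, sets $F_1,F_2,F_3$ of other points of $S$, we have
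\begin{equation}
\label{eq:trivial}
\bigcap_{j=1}^3\,(U_j+\cone F_j)=\{0\}.
\end{equation}
Indeed, if $z$ lies in this intersection, then $\varepsilon z\in\conv(B_j\cup F_j)$ for all $j$ and all small $\varepsilon>0$.
As the origin is isolated in $T_3(S)$, this forces $z=0$.
In particular, $U_1\cap U_2\cap U_3=\{0\}$.

A \emph{state} consists of $m$ disjoint circuits grouped into three non-empty sets $B_1,B_2,B_3$, a subspace $V\subseteq\R^d$, and a set $F$ of other points of $S$ lying in $V$.
Its \emph{surplus} is
\[s:=|F|+\sum_{j=1}^3\dim(U_j\cap V)-2\dim V.\]
Three disjoint circuits exist, and with $V=\R^d$ and $F$ the remaining points they form a state with $m+s=n-2d$.
Among all states with $m+s\geq n-2d$, choose one with $m$ maximal.
It suffices to show that $s\leq0$, so suppose that $s\geq1$.

Let
\[Q:=(V\otimes W)\Big/\sum_j(U_j\cap V)\otimes u_j,\]
and for $a\in F$ let $q_{aj}$ be the image of $a\otimes u_j$.
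The sum in the denominator is direct because $U_1\cap U_2\cap U_3=\{0\}$.
Hence $\dim Q=|F|-s$ and $e(F)\geq s$.
Choose an inclusion-minimal $E\subseteq F$ with $e(E)\geq s$, so that Lemma~\ref{lem:balance} applies, and put $V':=\lin E$.

For $\xi\in\Lambda_E$, write $z_j(\xi):=\sum_a\xi_{aj}a$.
There is a vector $z$ with $z-z_j(\xi)\in U_j$ for all $j$.
If $\xi$ is a solution, then $z=0$ by \eqref{eq:trivial}, that is, $z_j(\xi)\in U_j$ for all $j$.
Lemma~\ref{lem:balance} now has two consequences.

First, a strictly positive combination of $E$ lies in $U_1\cap U_2\cap U_3=\{0\}$.
So $E$ contains a circuit $C$, and $\cone E=V'$.

Second, for every $\xi\in\Lambda_E$ there is a $w\in V'$ with $z_j(\xi)-w\in U_j\cap V'$ for all $j$.
The kernel of the surjection $V'\otimes W\to Q_E$ consists of the vectors $\sum_jz_j(\xi)\otimes u_j$ with $\xi\in\Lambda_E$, so it equals $\sum_j(U_j\cap V')\otimes u_j$.
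Therefore
\[|E|+\sum_{j=1}^3\dim(U_j\cap V')-2\dim V'=e(E)\geq s.\]

Applying \eqref{eq:trivial} with $F_1=E$ and $F_2=F_3=\emptyset$ gives $V'\cap U_2\cap U_3=\{0\}$.
Hence
\[\dim\bigl((U_2+U_3)\cap V'\bigr)\geq\dim(U_2\cap V')+\dim(U_3\cap V').\]
Now consider the state with the sets $B_1$, $B_2\cup B_3$ and $C$, the subspace $V'$, and the points $E\setminus C$.
It has $m+1$ circuits and surplus at least $s-|C|+(|C|-1)=s-1$.
This contradicts the choice of $m$.
\end{proof}

The second ingredient shows that if $T_2(S)$ spans a small flat, then the points of $S$ can be merged into a set with many points relative to its dimension.

\begin{lemma}
\label{lem:merge}
Let $S$ affinely span $\R^d$.
Then there are $m\geq0$ pairwise disjoint subsets of $S$ and a point in the convex hull of each, such that the set $S'$ of these $m$ points satisfies
\[m-2(\dim\conv S'+1)\geq n-(d+1)-\bigl(\dim\conv T_2(S)+1\bigr).\]
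\end{lemma}

\begin{proof}
Let $L:=\{x\in\R^n\mid\sum_ix_iv_i=0\}$, a space of dimension $n-(d+1)$.
Let $H\subseteq\R^{d+1}$ be the span of the vectors $(y,1)$ with $y\in T_2(S)$, so that $\dim H=\dim\conv T_2(S)+1$.

Discard the coordinates that vanish on $L$, and group the others into classes $P_a$ of coordinates that are proportional on $L$.
Thus $x_i=c_i\ell_a(x)$ for $i\in P_a$ and $x\in L$, where $c_i\neq0$ and the functionals $\ell_a$ on $L$ are non-zero and pairwise non-proportional.
Call a class \emph{pure} if its $c_i$ all have the same sign, which we take to be positive, and \emph{mixed} otherwise.
Put $w_a:=\sum_{i\in P_a}|c_i|v_i$.
Let $m$ and $m'$ be the numbers of pure and mixed classes, and let $\rho$ be the rank of the $w_a$ that belong to pure classes.

The positive and negative entries of a non-zero $x\in L$ form a Radon partition.
Hence, for all $x\in L$,
\[\sum_a|\ell_a(x)|\,w_a=\sum_i|x_i|v_i=2\sum_{x_i>0}x_iv_i\in H.\]
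The functions $|\ell_a|$ are linearly independent, since each fails to be differentiable along a different hyperplane.
It follows that every $w_a$ lies in $H$.

If $\sum_a\mu_aw_a=0$, then the vector $x$ with entries $\mu_a|c_i|$ for $i\in P_a$, and zeros elsewhere, lies in $L$.
So $\mu_a|c_i|=c_i\ell_a(x)$ for all $i\in P_a$, which forces $\mu_a=0$ for each mixed class.
Consequently $\dim H\geq m'+\rho$.

On the other hand, $x\mapsto(\ell_a(x))_a$ embeds $L$ into the space of linear dependencies among the $m+m'$ vectors $\sum_{i\in P_a}c_iv_i$.
These have rank at least $\rho$, so $\dim L\leq m+m'-\rho$.
Subtracting, we get $\dim L-\dim H\leq m-2\rho$.
For each pure class, rescale $w_a$ to have last coordinate $1$.
This gives the points of $S'$, and $\rho=\dim\conv S'+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak} and Corollary~\ref{cor:depth}(b)]
We may assume that $S$ affinely spans $\R^d$.
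Let $\kappa$ be the right-hand side in Lemma~\ref{lem:merge}.
In both statements we must show that the levels from $3$ on contribute at least $\kappa$, so assume that $\kappa\geq1$.
Let $S'$ be given by the lemma, and regard it as a set of $m\geq2(d'+1)+\kappa$ points in its affine hull $\R^{d'}$.
The points of $S'$ come from disjoint subsets of $S$, and deleting $t$ points of $S$ affects at most $t$ of these subsets.
Hence $T_j(S')\subseteq T_j(S)$ and $C_3^t(S')\subseteq C_3^t(S)$ for all $j$ and $t$.

Theorem~\ref{thm:main} for $S'$ gives $\sum_{t\geq0}(\dim C_3^t(S)+1)\geq\kappa$, which proves Corollary~\ref{cor:depth}(b).

By Tverberg's theorem, $T_3(S')$ is non-empty.
If $T_3(S)$ is finite, then every point of $T_3(S')$ is isolated.
By Lemma~\ref{lem:three}, such a point has Tverberg depth at least $m-2d'\geq\kappa+2$ in $S'$.
So the $\kappa$ sets $T_3(S),\ldots,T_{\kappa+2}(S)$ are non-empty, which proves Theorem~\ref{thm:weak}.
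\end{proof}

\section{Conclusion}

The cascade inequality does not depend on convex depth regions.
It holds for the cores of every order $r$, in every dimension, and for continuous maps whenever $r$ is $1$ or a prime power.
In the sequence of depth measures $\CD_1\geq\CD_2\geq\cdots$ leading from Tukey depth to Tverberg depth, this gives the inequality for $\CD_1$ and $\CD_2$, and its weak form for $\CD_3$.
For larger $r$ it gives the inequality on all sets for which $T_{r-1}$ is full-dimensional.

The weak cascade conjecture is equivalent to the weak inequality for all $\CD_r$ and all point sets, and we have not proved it.
A natural next step is to decide whether every isolated point of $T_r(S)$ has Tverberg depth at least $n-(r-1)d$.
Lemma~\ref{lem:three} shows this for $r=3$, and Theorem~\ref{thm:next}(a) shows it for all $r\geq2$ when $n\leq(r-1)(d+1)+2$.
The proof of Lemma~\ref{lem:three} makes room for a new part by uniting two old ones, whose spans meet trivially in the relevant subspace.
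For $r\geq4$, the same argument only shows that any $r-1$ of the spans meet trivially, and this is not enough to continue.

\end{document}
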